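\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\lam}{\underline\lambda}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title{How wrong can you be about what you have tried?\\ The exact limits of data design}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
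A consumer learns her preferences over $n$ goods by least squares, and a provider who knows them chooses her bundles. We characterize, up to a vanishing distance, the estimation errors he can induce in $T$ periods. They form an explicit ellipsoid with radius of order $\sqrt{\log T}$, intersected with a cone determined by the feasible bundles. The largest mean squared error is asymptotically $\sigma^2(n-1)\log T/(4\lam)$, where $\sigma^2$ is the noise variance and $\lam$ is the least eigenvalue of the initial information matrix. With unit-norm bundles the smallest is asymptotically $\sigma^2/T$, a factor $n^2$ below the bound for predetermined bundles. We also find the sharp worst-case error under any sublinear mandate on exposure. Unbounded exposure in every direction guarantees learning if and only if goods can be combined in only finitely many proportions.
\end{abstract}

{\footnotesize\noindent\textit{JEL} classification codes: C13, D82, D83, L12.}

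\section{Introduction}

A firm that decides what a consumer tries also decides what evidence she has about her own tastes. It cannot falsify that evidence, since she experiences utility directly. It can, however, observe how each experience went before choosing the next. How much control over her beliefs does this give it?

\citet{DMP}, henceforth DMP, propose a model of data design for questions of this kind. Their main results concern the possibility and the speed of learning. Their Proposition~4 states that preferences are learned if and only if the least eigenvalue of the information matrix diverges, and that the mean squared error (MSE) after $t$ unit-norm bundles is at least $\sigma^2n^2/t$. Their Proposition~5 identifies popularity-biased bundles as the best robust way to slow learning, and correlation-breaking bundles as the locally best way to speed it up. The MSE calculations behind these results use the variance formula of ordinary least squares, which presumes that bundles do not react to past utility shocks. The bundles of a provider who tracks the consumer's error do react to them. We solve his problem over long horizons.

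Our main result, Theorem~\ref{thm:main}, describes the beliefs that such a provider can induce. It determines his value, up to a vanishing additive term, for every Lipschitz objective in the consumer's final estimate. It covers signed bundles, non-negative bundles and complementarities, and it gives a necessary and sufficient condition on a semialgebraic menu for the description to be exact. In particular, the provider can make the MSE diverge, at a rate that we compute with its constant.

Our second set of results concerns safeguards. We find the worst-case MSE when a regulator mandates exposure in every direction, and the exact trade-off between long-run exposure and long-run bias. We then show that DMP's learning criterion holds against an informed provider precisely when the menu has finitely many proportions. For robust design, we turn their local result into a global one: repeated correlation breaking is within a factor $9/8$ of the optimum at every horizon, and the factor is sharp.

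\paragraph{Related Literature}
The best predetermined design for a known horizon is an optimal frame completion. That problem is solved by \citet{MRS}, \citet{FMP} and \citet{KMSX}. Proposition~\ref{prop:robust} uses the same eigenvalue constraints as the last of these papers to evaluate DMP's rule, which needs no horizon.

The closest work is on regression with adaptive regressors. For bounded regressors, \citet{LW} prove consistency when the least eigenvalue grows faster than $\log t$, and they give a two-dimensional example of inconsistency at the logarithmic rate. So it is known that divergence of that eigenvalue is not enough in general. Under a fixed feedback rule and Gaussian noise it is enough for almost every parameter \citep{RS}, but exceptional parameters exist \citep{NR}. \citet{KDLMW} prove minimax lower bounds of order $n\log T$, up to constants, for errors scaled by the information matrix. \citet{Lat} shows in continuous time that the concentration bound of \citet{APS} cannot be improved in general. \citet{CQRZ} study the scaled error without prior information.

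Our upper bounds are derived from the inequality of \citet{APS}. Our construction develops the idea behind the examples of Lai and Wei, Khamaru et al.\ and Lattimore, which is to tilt one regressor according to past errors in the others. To our knowledge, the attainable set, the sharp constants for the unscaled error and the characterizations of menus are new. The ellipsoid we obtain is a stochastic enlargement of the posterior bound of \citet{CL}. That finite design spaces favor consistency was observed by \citet{Pron}, and the main point of Proposition~\ref{prop:finite} is the converse. In economics, \citet{KKY} obtain persistent misperception when a correctly specified learner's own decision rule generates too little variation.

\medskip
Section~\ref{sec:model} presents the model and the robust benchmark. Section~\ref{sec:provider} studies the informed provider, and Section~\ref{sec:conclusion} concludes. Appendix~\ref{app:menus} treats menus, Appendix~\ref{app:decoy} constructs the provider's strategy, and Appendix~\ref{app:proofs} contains the proofs of the results in the text.

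\section{The Model}\label{sec:model}

\subsection{Preferences and updating}
There are $n\ge2$ goods. At each date $t\ge1$ a provider (he) offers a bundle $x_t\in\R^n$, and a consumer (she) experiences utility $u_t=\alpha+x_t'\beta+\varepsilon_t$. The shocks are i.i.d.\ $\mathcal N(0,\sigma^2)$ with $\sigma>0$. She knows $\alpha$ and estimates $\beta$ by recursive least squares, as in DMP. Her earlier experience is summarized by an estimate $\hat\beta_0$ and a positive definite information matrix $Z_0$. Her error $\Delta_t:=\hat\beta_t-\beta$ is therefore
\begin{equation}\label{eq:ls}
\Delta_t=W_tS_t,\qquad W_t^{-1}=Z_t:=Z_0+\sum_{s=1}^tx_sx_s',\qquad S_t:=Z_0\Delta_0+\sum_{s=1}^tx_s\varepsilon_s .
\end{equation}
We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the operator norm. The extreme eigenvalues of $Z_t$ are $\lambda_t^{\max}$ and $\lambda_t^{\min}$, with unit eigenvectors $v_t^N$ (the popularity-biased bundle) and $v_t^C$ (the correlation-breaking bundle). We set $\lam:=\lambda_0^{\min}$.

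\paragraph{Menus}
A \emph{menu} is a compact set $\cX\subset\R^n\setminus\{0\}$ of feasible bundles that spans $\R^n$. A bundle orthogonal to the consumer's error causes no expected surprise. The errors that some feasible bundle can conceal in this way form the closed cone
\[
\cC:=\{\theta\in\R^n:\ x'\theta=0\text{ for some }x\in\cX\}.
\]
Let $\Sigma\subset\cC$ be the set of $\theta\ne0$ such that $\cX\cap\theta^\perp$ spans the hyperplane $\theta^\perp$. A menu is \emph{rich} if it is semialgebraic and the interior of $\Sigma$ is dense in $\cC$.\footnote{A set is semialgebraic if it is a finite union of sets defined by finitely many polynomial equalities and inequalities.}

\begin{example}[Rich menus]\label{ex:menus}
The following menus are rich (see Appendix~\ref{app:menus}).
\begin{itemize}
\item[(a)] The unit sphere of the $\ell_1$, $\ell_2$ or $\ell_\infty$ norm. Here $\cC=\R^n$.
\item[(b)] The non-negative part of such a sphere, or only its non-negative bundles with at most two goods. Here $\cC=\{\theta:\min_i\theta_i\le0\le\max_i\theta_i\}$.
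\item[(c)] Bundles with complementarities, $x=(p,(p_ip_j)_{i<j})$, where the quantities $p$ of $m\ge2$ primitive goods range over $[\underline p,\overline p]^m$ and $0<\underline p<\overline p$.
\end{itemize}
\end{example}

\subsection{Robust Design}
Suppose first that bundles are fixed in advance and that $\Delta_0\sim\mathcal N(0,\sigma^2W_0)$. The MSE at date $T$ is then $\sigma^2\tr W_T$. Let $Z_T^C$ and $W_T^C$ be the matrices produced by the rule $x_{t+1}=v_t^C$.

\begin{proposition}\label{prop:robust}
Let $T\ge1$ and $b:=\max\{1,\lambda^{\min}(Z_T^C)\}$. Every sequence of $T$ unit-norm bundles satisfies
\[
\Big(1+\frac1{4b(b+1)}\Big)^{-1}\tr W_T^C\ \le\ \tr W_T\ \le\ \tr W_0-\frac{T}{\lambda_0^{\max}(\lambda_0^{\max}+T)} .
\]
Repeating $v_0^N$ attains the upper bound. Repeated correlation breaking has at most $9/8$ times the least possible MSE, and no smaller factor holds for all $n$, $Z_0$ and $T$.
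\end{proposition}

A robust provider can thus slow learning, but the MSE never rises above its initial value.

\section{The provider}\label{sec:provider}

From now on the provider knows $\beta$ and observes $\hat\beta_t$. A \emph{strategy} chooses $x_t\in\cX$ as a measurable function of $\varepsilon_1,\dots,\varepsilon_{t-1}$. The menu, $\sigma$ and the initial state $(Z_0,\Delta_0)$ are fixed, and limits are taken as time grows.

\subsection{Attainable beliefs}
Define
\[
\Lambda(\theta):=4\,\theta'Z_0(\theta-\Delta_0),\qquad
\cE_T:=\{\theta:\Lambda(\theta)\le\sigma^2(n-1)\log T\},\qquad \cK_T:=\cE_T\cap\cC .
\]
The set $\cE_T$ is an ellipsoid centered at $\Delta_0/2$.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{itemize}
\item[(i)] For every menu, uniformly over strategies,
\[
\E\big[\dist(\Delta_T,\cK_T)^2\big]=O\big((\log\log T)^2/\log T\big).
\]
\item[(ii)] A semialgebraic menu satisfies
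\begin{equation}\label{eq:attain}
\sup_{\theta\in\cK_T}\ \inf_{\text{strategies}}\ \E|\Delta_T-\theta|\longrightarrow0
\end{equation}
if and only if it is rich.
\item[(iii)] For every rich menu and every Lipschitz function $\varphi:\R^n\to\R$,
\[
\sup_{\text{strategies}}\E\,\varphi(\hat\beta_T)=\max_{\theta\in\cK_T}\varphi(\beta+\theta)+o(1).
\]
\end{itemize}
\end{theorem}

The mechanism is the following. To induce a large error $\theta$, the provider keeps track of a \emph{decoy}, a false preference vector close to $\beta+2\theta$. He offers bundles on which the decoy and the truth predict the same utility, so the decoy is never put to a test. After each experience he refits it to the data in $n-1$ directions. The refitting absorbs noise, and over $T$ periods it can lower the decoy's sum of squared residuals by about $\sigma^2(n-1)\log T$. The initial history favors the truth over the decoy by $\Lambda(\theta)$. When the two amounts cancel, the truth and the decoy fit equally well, and least squares selects their midpoint $\beta+\theta$.

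For instance, with signed bundles the highest expected valuation of good $i$ that a seller can induce is
\[
\frac{\beta_i+\hat\beta_{i,0}}2+\frac\sigma2\sqrt{(n-1)\,(W_0)_{ii}\log T}+o(1).
\]
The leading term depends on the consumer's initial uncertainty about the good, and not on its quality.

\subsection{The speed of learning}
Let $P$ be the orthogonal projection on the eigenspace of $Z_0$ for $\lam$.

\begin{corollary}\label{cor:slow}
Suppose that the menu is rich and that $\cC$ contains this eigenspace. Then
\[
\sup_{\text{strategies}}\big(\E|\Delta_T|^2\big)^{1/2}=\frac\sigma2\sqrt{\frac{(n-1)\log T}{\lam}}+\frac{|P\Delta_0|}2+o(1).
\]
The hypothesis holds in Example~\ref{ex:menus}(a). It holds in Example~\ref{ex:menus}(b) whenever $Z_0$ has non-negative entries and is not a multiple of the identity.
\end{corollary}

\begin{example}[Line]
In DMP's line network, $n=4$, $\lam=1$, $v_0^C\propto(-1,1,-1,1)$ and $\tr W_0=46/21$. Under robust design the MSE stays below $46\sigma^2/21$. An informed provider can raise it to $(\frac34+o(1))\sigma^2\log T$, using only non-negative bundles of two goods.
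\end{example}

\begin{remark}
Correlation centrality has two roles. As a bundle, $v_0^C$ is the most informative experience. As an error, it is the direction in which the consumer can be misled the most.
\end{remark}

The same information also lets the provider accelerate discovery.

\begin{proposition}\label{prop:fast}
If all bundles have unit norm and the menu contains the single goods $e_1,\dots,e_n$, then $\inf_{\text{strategies}}\E|\Delta_T|^2=(1+o(1))\,\sigma^2/T$.
\end{proposition}

The gain over $\sigma^2n^2/T$ comes from optional stopping. The provider withdraws each good but one at a moment when its shocks have nearly cancelled out.

\subsection{Mandated exposure}
Suppose that a regulator requires $\lambda_T^{\min}\ge\ell$ with probability one. Let $V(T,\ell)$ be the supremum of $\E|\Delta_T|^2$ over the strategies that comply.

\begin{proposition}\label{prop:mandate}
Suppose that the menu is rich and that $v_0^C\in\cC$. Let $0\le\ell_T=o(T)$ and $\bar\ell:=\max\{\ell_T,2\lam\}$. Then
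\[
V(T,\ell_T)=(1+o(1))\,\sigma^2(n-1)\,\frac{\bar\ell-\lam}{\bar\ell^{\,2}}\,\log\frac T{\bar\ell}\,.
\]
\end{proposition}

A mandate below $2\lam$ has no first-order effect, because the most harmful strategy already doubles the information in the weakest direction. The worst-case MSE vanishes if and only if $\ell_T/\log T\to\infty$.

\paragraph{Long-run}
The strategies above depend on the horizon. We now follow a single strategy forever.

\begin{proposition}\label{prop:long}
\leavevmode
\begin{itemize}
\item[(i)] For every menu and strategy, almost surely $\dist(\Delta_t,\cC)\to0$ and
\[
\limsup_{t\to\infty}\frac{\lambda_t^{\min}|\Delta_t|^2}{\log t}\le\limsup_{t\to\infty}\frac{\Delta_t'Z_t\Delta_t}{\log t}\le\sigma^2(n-1).
\]
\item[(ii)] Let the menu be rich, $\theta\in\cC$ and $r>0$. There is a strategy under which, almost surely, $\Delta_t$ converges to a limit $\Delta_\infty\ne0$ with $|\Delta_\infty-\theta|<r$, and
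\[
\frac{\lambda_t^{\min}}{\log t}\longrightarrow\frac{\sigma^2(n-1)}{|\Delta_\infty|^2}.
\]
\end{itemize}
\end{proposition}

The order of magnitude in (i) is that of \citet{LW}. Part (ii) shows that the constant is exact and is attained near every error that can be concealed. The consumer's measure of uncertainty $\sigma^2W_t$ tends to zero, so she becomes certain of false preferences that the provider has chosen, to any accuracy. The last result identifies the menus that protect her.

\begin{proposition}\label{prop:finite}
For any menu, the following are equivalent.
\begin{itemize}
\item[(a)] The menu lies in finitely many lines through the origin.
\item[(b)] Under every strategy, $\Delta_t\to0$ almost surely on the event $\{\lambda_t^{\min}\to\infty\}$.
\item[(c)] $\E|\Delta_T|^2$ is bounded over all horizons and strategies.
\end{itemize}
If they fail, there are a strategy and deterministic dates $T_1<T_2<\cdots$ such that, almost surely, $\lambda_t^{\min}\to\infty$ and $|\Delta_{T_h}|\to\infty$.
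\end{proposition}

\begin{remark}
Dummy bundles satisfy (a). Unbounded manipulation requires the ability to make arbitrarily fine changes in proportions.
\end{remark}

Table~\ref{tab} gives the values of the four design problems that DMP distinguish.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c||c|c|}
\hline
&\textbf{Favor learning}&\textbf{Hinder learning}\\ \hline\hline
\textbf{Informed provider}&$\sigma^2/T$&$\sigma^2(n-1)\log T/(4\lam)$\\ \hline
\textbf{Predetermined bundles}&$\sigma^2n^2/T$&$\sigma^2(\tr W_0-1/\lambda_0^{\max})$\\ \hline
\end{tabular}
\caption{\footnotesize Leading term of the optimal MSE when the menu is the Euclidean unit sphere.}\label{tab}
\end{table}

\section{Conclusion}\label{sec:conclusion}
A provider who reacts to the consumer's errors can create bias as well as preserve it. With a rich menu, his reach is determined by her initial history and by the errors that his bundles can conceal. Learning can be secured by mandating more than logarithmic exposure, or by combining unbounded exposure with finitely many proportions.

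The results for the informed provider are asymptotic, with $n$ fixed, and the manipulation builds up slowly. They assume that he knows $\beta$ exactly and that the consumer infers nothing from his choice of bundles. For menus with infinitely many proportions that are not rich, we show that the error can be unbounded and give an outer bound, but we do not determine the attainable set.

\newpage
\appendix
\begin{center}{\LARGE\textbf{Appendix}}\end{center}

Dividing errors and shocks by $\sigma$, we take $\sigma=1$. The letters $C$ and $c$ denote positive constants that may change from line to line. Unless stated otherwise, they depend only on the menu and the initial state.

\section{Rich menus}\label{app:menus}

\paragraph{Verification of Example~\ref{ex:menus}.}
Part (a) is immediate. In (b), the vectors $\theta$ with no zero entry and with entries of both signs form an open dense subset of $\cC$. If $\theta_i>0>\theta_j$, a multiple of $\theta_ie_j-\theta_je_i$ is a feasible bundle orthogonal to $\theta$. A vector $z$ orthogonal to all these bundles has $z_i/\theta_i=z_j/\theta_j$ for all such pairs, so it is a multiple of $\theta$. Hence $\theta\in\Sigma$.

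In (c), identify $\theta$ with the polynomial $f(p)=\theta'x(p)$. Then $\theta\in\cC$ means that $f$ has a zero in the box. Adding a small multiple of $p_1$ produces an interior zero $p^*$. Adding a small multiple of $p_2^*p_1-p_1^*p_2$ then makes the gradient at $p^*$ nonzero. So the $\theta$ with no zero entry for which $f$ changes sign in the open box form an open dense subset of $\cC$.

For such $\theta$, write $f=p_1g+h$, where $g$ and $h$ do not involve $p_1$. The polynomial $g$ has degree one. It does not divide $h$, as one sees by setting $p_3=\dots=p_m=0$. The zero set of $f$ disconnects the open box, so it is not contained in $\{g=h=0\}$, which has dimension at most $m-2$. It therefore contains an open piece of the graph $p_1=-h/g$. If another polynomial $p_1\tilde g+\tilde h$ of the family vanishes there, then $\tilde gh=g\tilde h$. Thus $g$ divides $\tilde g$, and that polynomial is a scalar multiple of $f$. Hence $\theta\in\Sigma$.

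\paragraph{Flexible directions.}
We use the following standard facts \citep{BCR,vdD}.
\begin{itemize}
\item[(S1)] Sets and functions defined from semialgebraic sets by first-order formulas are semialgebraic. A semialgebraic set with empty interior lies in the zero set of a nonzero polynomial.
\item[(S2)] A semialgebraic correspondence with nonempty values on an open set has a semialgebraic selection, and this selection is $C^1$ on an open dense subset.
\item[(S3)] A semialgebraic function of $\kappa$ that tends to $0$ as $\kappa\to\infty$ is at most $\kappa^{-c}$ for some $c>0$ and all large $\kappa$.
\item[(S4)] (\L ojasiewicz) If $f,g\ge0$ are continuous semialgebraic functions on a compact semialgebraic set, and $g=0$ implies $f=0$, then $f\le Cg^c$ for some $C$ and some $c\in(0,1]$.
\end{itemize}

For $\kappa\ge1$, call a unit vector $v$ \emph{$\kappa$-flexible} if there are $y_1,\dots,y_{n-1}\in\cX\cap v^\perp$ with two properties. First, the matrix $Y=(y_1,\dots,y_{n-1})$ has least singular value at least $1/\kappa$. Second, whenever $|w-v|\le1/\kappa$, each $y_i$ is within $\kappa|w-v|$ of a bundle in $\cX\cap w^\perp$. Call $v$ \emph{flexible} if this holds for some $\kappa$.

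\begin{lemma}\label{lem:flex}
For a rich menu there is $c_0>0$ such that, for all large $\kappa$, every unit vector of $\cC$ is within $\kappa^{-c_0}$ of a $\kappa$-flexible vector.
\end{lemma}

\begin{proof}
By (S2), select a basis $y_1(\theta),\dots,y_{n-1}(\theta)\in\cX$ of $\theta^\perp$ for $\theta$ in the interior of $\Sigma$. If the selection is $C^1$ near $\theta$, the maps $w\mapsto y_i(|\theta|w)$ show that $\theta/|\theta|$ is flexible. So flexible vectors are dense in the compact set of unit vectors of $\cC$. The set of $\kappa$-flexible vectors increases with $\kappa$. Hence the largest distance from a unit vector of $\cC$ to this set tends to $0$. That distance is semialgebraic in $\kappa$ by (S1), and (S3) applies.
\end{proof}

\section{Decoy bundles}\label{app:decoy}

Let $\Gamma_t=\sum_{s\le t}c_s\varepsilon_s$, where each $c_s$ is determined before date $s$. For $\zeta>0$, apply Ville's inequality to the martingales $\exp(\pm2\zeta\Gamma_t-2\zeta^2\sum_{s\le t}c_s^2)$. It gives a random variable $J_\zeta\ge0$ with
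\begin{equation}\label{eq:ville}
|\Gamma_t|\le\zeta\sum_{s\le t}c_s^2+J_\zeta\quad\text{for all }t,\qquad\Prob(J_\zeta>z)\le2e^{-2\zeta z}.
\end{equation}

\paragraph{Coordinates.}
Fix a $\kappa$-flexible $v$ and its matrix $Y$. Put
\[
a:=\frac{Z_0v}{v'Z_0v},\qquad U:=(I-va')Y(Y'Y)^{-1}.
\]
Then $a'v=1$, $U'a=0$, $U'Y=I$ and $\|U\|\le C\kappa$. The columns of $U$ are a basis of $a^\perp$. Define
\begin{gather*}
N_t:=U'Z_tU,\qquad G_t:=UN_t^{-1}U',\qquad q_t:=v-G_tZ_tv,\\
\rho_t:=q_t'Z_tq_t,\qquad m_t:=G_tS_t,\qquad\delta_t:=q_t'S_t/\rho_t .
\end{gather*}
We have $a'q_t=1$ and $U'Z_tq_t=0$. Therefore $Z_tq_t=\rho_ta$, and $\rho_t=\min\{z'Z_tz:a'z=1\}$ is nondecreasing in $t$. Moreover $q_0=v$ and $\rho_0=v'Z_0v\ge\lam$. Inverting $Z_t$ in the basis $(U,q_t)$ gives
\begin{equation}\label{eq:split}
W_t=G_t+q_tq_t'/\rho_t,\qquad\Delta_t=m_t+\delta_tq_t .
\end{equation}
For $d>0$, the error of the decoy is
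\[
D_t:=m_t+d\,q_t .
\]
It maximizes the least-squares criterion $F_t(z):=2z'S_t-z'Z_tz$ on the hyperplane $a'z=d$.

\paragraph{The strategy.}
Choose $d>0$, a tolerance $0<\eta\le1/(C_0\kappa^2)$ and an integer $k\ge C_0\kappa^2$. The constant $C_0\ge2$ depends only on $n$ and the initial state, and is so large that
\[
\|U\|\kappa\eta\le1/(2\sqrt n),\qquad k\ge\|N_0\|+|U'S_0|^2 .
\]
Let $i(t)$ run cyclically through $1,\dots,n-1$, and put
\[
t_0:=k(n-1),\qquad\tau:=\inf\{t\ge t_0:|D_t-dv|>\eta d\}.
\]
For $t\le t_0$ and for $t>\tau$, offer $y_{i(t)}$. For $t_0<t\le\tau$, offer the bundle of $\cX\cap D_{t-1}^\perp$ nearest to $y_{i(t)}$, breaking ties lexicographically. By flexibility, this bundle exists and is within $\kappa\eta$ of $y_{i(t)}$.

\begin{lemma}\label{lem:decoy}
Under this strategy the following hold, with $C$ independent of $v,\kappa,d,\eta$ and $k$.
\begin{itemize}
\item[(a)] For $t\ge t_0$, both $\|G_t\|$ and $\E|m_t|^2$ are at most $C\kappa^2/t$. Also
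\[
\E\sup_{t_0\le t\le\tau}|D_t-dv|^2\le\frac{C\kappa^2}k,\qquad\Prob(\tau<\infty)\le\frac{C\kappa^2}{k\eta^2d^2}.
\]
Almost surely on $\{\tau=\infty\}$, $m_t\to0$ and $D_t$ converges.
\item[(b)] For $t_0\le t\le\tau$,
\begin{equation}\label{eq:fit}
\rho_td(2\delta_t-d)=-\Lambda(dv/2)+(n-1)\log(t/t_0)+r_t,
\end{equation}
where $\E[|r_t|;\,t\le\tau]\le C$, and $r_t=o(\log t)$ almost surely on $\{\tau=\infty\}$.
\item[(c)] Let $B_t:=d^2(\rho_t-\rho_0)$. There is a process $\Gamma_t$ as in \eqref{eq:ville} such that, for $t_0\le t\le\tau$ and $\zeta>0$,
\begin{gather}
\rho_t(\delta_t-d)=\rho_0(\delta_0-d)+\Gamma_t/d,\qquad|\Gamma_t|\le\zeta B_t+J_\zeta,\label{eq:mart}\\
B_t+2\Gamma_t=(n-1)\log(t/t_0)+r_t .\label{eq:budget}
\end{gather}
\end{itemize}
\end{lemma}

\begin{proof}
At every date $|U'x_t-e_{i(t)}|\le1/(2\sqrt n)$. So each complete cycle adds to $N_t$ a matrix with eigenvalues in $[1/4,9/4]$. For $t\ge t_0$ it follows that
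\begin{equation}\label{eq:N}
ctI\preceq N_t\preceq CtI,\qquad\E|U'S_t|^2\le Ct .
\end{equation}
The increments of $U'S_t$ are conditionally Gaussian with bounded variance. The law of the iterated logarithm thus gives $|U'S_t|^2=O(t\log\log t)$ almost surely. This proves the claims on $G_t$ and $m_t$. It also shows that $R_t:=S_t'G_tS_t\ge0$ satisfies $\E R_t\le C$, and $R_t=o(\log t)$ almost surely.

The first $t_0$ bundles are orthogonal to $v$. Hence $q_{t_0}=v$, $\rho_{t_0}=\rho_0$, $\delta_{t_0}=\delta_0$ and $D_{t_0}=dv+m_{t_0}$. By \eqref{eq:split}, at every date $S_t-Z_tD_t=\rho_t(\delta_t-d)a$. For $t_0<t\le\tau$ we have $x_t'D_{t-1}=0$, so
\[
S_t-Z_tD_{t-1}=\rho_{t-1}(\delta_{t-1}-d)\,a+x_t\varepsilon_t .
\]
Multiply this identity by $G_t$, using $G_ta=0$ and the fact that $G_tZ_t$ is the identity on $a^\perp$. Separately, multiply it by $q_t'$. The results are
\begin{equation}\label{eq:rec}
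D_t-D_{t-1}=G_tx_t\varepsilon_t,\qquad\rho_t(\delta_t-d)=\rho_{t-1}(\delta_{t-1}-d)+q_t'x_t\,\varepsilon_t .
\end{equation}
Both $G_t$ and $q_t$ are determined before $\varepsilon_t$ is drawn. By \eqref{eq:N}, $|G_tx_t|\le C\kappa/t$. So $(D_{t\wedge\tau}-dv)_{t\ge t_0}$ is a martingale with second moment at most $C\kappa^2/k$. Doob's inequality and the martingale convergence theorem complete (a).

For (b), orthogonality gives $F_t(D_{t-1})=F_{t-1}(D_{t-1})$. Since $D_t$ maximizes $F_t$ on a hyperplane that contains $D_{t-1}$,
\[
F_t(D_t)-F_{t-1}(D_{t-1})=(D_t-D_{t-1})'Z_t(D_t-D_{t-1})=g_t\varepsilon_t^2,\qquad g_t:=x_t'G_tx_t .
\]
Put $h_t:=x_t'G_{t-1}x_t\le C/t$. Then $g_t=h_t/(1+h_t)$, $\det N_t=(1+h_t)\det N_{t-1}$ and $0\le\log(1+h_t)-g_t\le h_t^2$. With \eqref{eq:N}, this yields
\[
\Big|\sum_{t_0<s\le t}g_s-(n-1)\log(t/t_0)\Big|\le C .
\]
Also $F_t(D_t)=R_t+\rho_td(2\delta_t-d)$ and $\rho_0d(2\delta_0-d)=-\Lambda(dv/2)$. Summing the increments of $F_t(D_t)$ gives \eqref{eq:fit}, with
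\[
|r_t|\le C+R_{t_0}+R_t+\Big|\sum_{t_0<s\le t}g_s(\varepsilon_s^2-1)\Big| .
\]
The last sum is a martingale with second moment at most $C$, which proves (b).

For (c), let $\Gamma_t:=\sum_{t_0<s\le t\wedge\tau}d\,q_s'x_s\,\varepsilon_s$. The identity in \eqref{eq:mart} follows from \eqref{eq:rec}. The inequality follows from \eqref{eq:ville}, because
\[
\rho_s=q_s'Z_{s-1}q_s+(q_s'x_s)^2\ge\rho_{s-1}+(q_s'x_s)^2 .
\]
Substituting the identity into \eqref{eq:fit} gives \eqref{eq:budget}.
\end{proof}

\section{Proofs}\label{app:proofs}

Let $A_t:=Z_t-Z_0$, $M_t:=S_t-S_0$ and $Q_t^\gamma:=M_t'(A_t+\gamma I)^{-1}M_t$. Theorem~1 of \citet{APS} states that, for any strategy and any $\gamma>0$, there is a random variable $\xi_\gamma\ge0$ with
\begin{equation}\label{eq:sn}
Q_t^\gamma\le\log\det(I+A_t/\gamma)+2\xi_\gamma\quad\text{for all }t,\qquad\Prob(\xi_\gamma>z)\le e^{-z}.
\end{equation}
When $\Delta_t\ne0$, put $w:=\Delta_t/|\Delta_t|$ and $\varrho:=w'Z_tw$. The least eigenvalue of $A_t$ is at most $w'A_tw\le\varrho-\lam$, and the others are at most $Ct$. Hence
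\begin{equation}\label{eq:det}
Q_t^\gamma\le(n-1)\log(1+Ct/\gamma)+\log(1+\varrho/\gamma)+2\xi_\gamma .
\end{equation}
Since $\varrho|\Delta_t|=w'S_t$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:ray}
\varrho|\Delta_t|\le|S_0|+\sqrt{(\varrho-\lam+\gamma)\,Q_t^\gamma}.
\end{equation}

\subsection*{Proof of Proposition~\ref{prop:robust}}
Let $\lambda_i$, $\nu_i$ and $\mu_i$ be the eigenvalues of $Z_0$, $Z_T$ and $Z_T^C$, each in increasing order. Then $\sum\nu_i=\sum\mu_i=\sum\lambda_i+T$. Weyl's inequalities give $\nu_i\ge\lambda_i$, and $\nu_i\le\lambda_{i+T}$ when $i+T\le n$. The upper bound follows by summing
\[
\frac1{\lambda_i}-\frac1{\nu_i}\ge\frac{\nu_i-\lambda_i}{\lambda_n(\lambda_n+T)} .
\]
These are equalities when $v_0^N$ is repeated.

Each correlation-breaking step adds one to a least eigenvalue. So every eigenvalue that is ever raised ends in $[b,b+1]$. If $\mu_i>b+1$, it follows that $\mu_i=\lambda_i\le\nu_i$. If $\mu_i<b$, then $\mu_1<b=1$, and the rule has raised the $T$ least eigenvalues once each. In that case $\mu_i=\lambda_{i+T}\ge\nu_i$. Let $\mathcal J:=\{i:b\le\mu_i\le b+1\}$, and let $\bar\mu$ be the mean of $\mu_i$ over $\mathcal J$. The two cases above, and convexity on $\mathcal J$, give
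\[
\frac1{\nu_i}\ge\frac1{\mu_i}-\frac{\nu_i-\mu_i}{\bar\mu^2}\quad(i\notin\mathcal J),\qquad
\frac1{\nu_i}\ge\frac1{\bar\mu}-\frac{\nu_i-\bar\mu}{\bar\mu^2}\quad(i\in\mathcal J).
\]
The linear terms cancel in the sum, so $\tr W_T\ge|\mathcal J|/\bar\mu+\sum_{i\notin\mathcal J}1/\mu_i$. Bounding $1/\mu$ by its chord on $[b,b+1]$,
\[
\sum_{i\in\mathcal J}\frac1{\mu_i}\le|\mathcal J|\,\frac{2b+1-\bar\mu}{b(b+1)}\le\frac{(2b+1)^2}{4b(b+1)}\cdot\frac{|\mathcal J|}{\bar\mu}.
\]
This proves the lower bound. For sharpness, take $n=2$, $T=3$ and $Z_0=\zeta I$ with $\zeta\downarrow0$. Then $\tr W_T^C\to3/2$, whereas bundles at angles $0$, $\pi/3$ and $2\pi/3$ give $\tr W_T\to4/3$. \hfill$\blacksquare$

\subsection*{Proof of Theorem~\ref{thm:main}}
Let $T$ be large, and put $L:=(n-1)\log T$, $\gamma:=1/L\le\lam$ and $\xi:=\xi_\gamma$. Part (iii) follows directly from (i) and (ii).

\paragraph{Part (i).}
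By \eqref{eq:ls} and \eqref{eq:sn},
\begin{equation}\label{eq:crude}
\Delta_T'Z_T\Delta_T\le2\Delta_0'Z_0\Delta_0+2Q_T^\gamma\le C(L+\xi).
\end{equation}
Using $Z_T\Delta_T=S_T$ and completing the square,
\begin{equation}\label{eq:square}
\Lambda(\Delta_T)=4(\Delta_T'M_T-\Delta_T'A_T\Delta_T)\le Q_T^\gamma+4\gamma|\Delta_T|^2\le Q_T^\gamma+C(1+\xi).
\end{equation}
If $|\Delta_T|\ge1$, then $\varrho\le C(L+\xi)$ by \eqref{eq:crude}, and \eqref{eq:det} gives
\[
\Lambda(\Delta_T)\le L+C(\log L+\xi).
\]
This bound is trivial if $|\Delta_T|<1$. Since $\Lambda(z)+\Delta_0'Z_0\Delta_0=(2z-\Delta_0)'Z_0(2z-\Delta_0)$, we obtain
\[
\dist(\Delta_T,\cE_T)\le C(\log L+\xi)/\sqrt L .
\]
By \eqref{eq:crude}, some $s\le T$ has $(x_s'\Delta_T)^2\le C(L+\xi)/T$. The projection $z$ of $\Delta_T$ on $x_s^\perp$ lies in $\cC$ and satisfies $|z-\Delta_T|^2\le C(L+\xi)/T$.

The convex set $\cE_T$ lies between the balls of radii $c\sqrt L$ and $C\sqrt L$ about the origin. So its gauge $p$ has Lipschitz constant at most $1/(c\sqrt L)$. If $z\notin\cE_T$, then $z/p(z)\in\cK_T$ and
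\[
|z-z/p(z)|\le(p(z)-1)\,C\sqrt L\le C\dist(z,\cE_T).
\]
Combining these bounds gives $\E\dist(\Delta_T,\cK_T)^2\le C(\log L)^2/L$.

\paragraph{Part (ii), sufficiency.}
Let the menu be rich. By passing to subsequences, it suffices to attain targets $\theta_T\in\cK_T$ that either tend to infinity or converge. In both cases we use the decoy strategy with $\eta=1/(C_0\kappa^2)$. The parameter $d$ will be bounded away from zero, $\kappa$ will be at most a power of $L$, and $k$ will grow faster than every power of $L$. Let
\[
\Omega:=\{\tau=\infty,\ |m_T|\le d\}.
\]
By Lemma~\ref{lem:decoy}(a), $\Prob(\Omega^c)=o(1/L)$. By \eqref{eq:crude}, $\E|\Delta_T-\theta_T|^2\le CL$. The Cauchy--Schwarz inequality shows that $\Omega^c$ contributes $o(1)$ to $\E|\Delta_T-\theta_T|$. On $\Omega$ we have $|q_T|=|D_T-m_T|/d\le3$.

Suppose first that $|\theta_T|\to\infty$. Take $\kappa=L^{2/c_0}$. By Lemma~\ref{lem:flex}, moving $\theta_T$ by $O(L^{-3/2})$ makes its direction $v$ $\kappa$-flexible and keeps $\Lambda(\theta_T)\le L+1$. Where $\Lambda\ge L/2$, its radial derivative is at least $c\sqrt L$. So after shortening $\theta_T$ by $O(L^{-1/4})$ if necessary, we may assume that
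\[
0\le\Lambda(\theta_T)\le L-L^{1/4}.
\]
Choose
\[
d=2|\theta_T|,\qquad k=\Big\lfloor\frac T{n-1}\exp\Big(-\frac{\Lambda(\theta_T)}{n-1}\Big)\Big\rfloor .
\]
Then $k\ge c\exp(L^{1/4}/(n-1))$, $t_0\le T$ and $(n-1)\log(T/t_0)=\Lambda(\theta_T)+o(1)$. On $\Omega$, equation \eqref{eq:fit} gives
\[
|\delta_T-d/2|\le\frac{|r_T|+1}{2\lam d}.
\]
By \eqref{eq:split},
\[
\Delta_T-\theta_T=(\delta_T-d/2)\,q_T+\tfrac12(m_T+D_T-dv).
\]
Hence $\E[|\Delta_T-\theta_T|;\Omega]\le C/d+C\kappa/\sqrt k\to0$.

Suppose next that $\theta_T$ converges. By Lemma~\ref{lem:flex}, it suffices to attain a fixed target $dv$ with $d>0$ and $v$ flexible. Use these $d$ and $v$, and take $k=\lfloor\sqrt T\rfloor$. Then
\[
\Delta_T-dv=(D_T-dv)+(\delta_T-d)\,q_T .
\]
On $\Omega$, the first term tends to zero in mean by Lemma~\ref{lem:decoy}(a). By \eqref{eq:mart},
\[
|\delta_T-d|\le\zeta d+\frac{\rho_0|\delta_0-d|+J_\zeta/d}{\rho_T}.
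\]
Equations \eqref{eq:mart} and \eqref{eq:budget} show that $\rho_T\to\infty$ in probability. Moreover $\rho_T\ge\lam$ and $\E J_\zeta^2\le1/\zeta^2$. So the fraction tends to zero in mean. Letting $\zeta\downarrow0$ completes the proof of \eqref{eq:attain}.

\paragraph{Part (ii), necessity.}
Let the menu be semialgebraic and not rich. In each of two cases we choose a unit vector $v\in\cC$. Let $s_T>0$ solve $\Lambda(s_Tv)=L$, so that $s_Tv\in\cK_T$ and $s_T$ has order $\sqrt L$. Suppose, for a contradiction, that some strategies give $\Delta_T-s_Tv\to0$ in probability.

\emph{Case 1: $\Sigma$ is not dense in $\cC$.} Choose $v\in\cC$ and a closed spherical cap $\mathcal V$ centered at $v$ that misses $\Sigma$. For $(w,z_1,\dots,z_{n-1})\in\mathcal V\times\cX^{n-1}$, the Gram determinant of the $z_i$ vanishes whenever $\sum_i(z_i'w)^2=0$. By (S4), it is at most $C\sum_i|z_i'w|^{2c_1}$ for some $c_1\in(0,1]$. Let $\mathsf e_j$ be the $j$th elementary symmetric function of the eigenvalues of $A_T$. The Cauchy--Binet formula and Jensen's inequality give
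\[
\mathsf e_{n-1}\le CT^{n-1}(w'A_Tw/T)^{c_1}\qquad\text{for all }w\in\mathcal V .
\]
The vector $w=\Delta_T/|\Delta_T|$ lies in $\mathcal V$ with probability tending to one, and $w'A_Tw=O_p(1)$ by \eqref{eq:crude}. Also $\mathsf e_n\le(w'A_Tw)\,\mathsf e_{n-1}$, and $\mathsf e_j\le CT^{n-2}$ for $j\le n-2$. Thus
\[
\det(I+A_T/\gamma)=\sum_{j=0}^n\mathsf e_jL^j=O_p(L^nT^{n-1-c_1}).
\]
By \eqref{eq:sn} and \eqref{eq:square}, $\Lambda(\Delta_T)\le L-c_1\log T+O_p(\log L)$. This contradicts $\Lambda(\Delta_T)=L+o_p(\sqrt L)$.

\emph{Case 2: $\Sigma$ is dense in $\cC$.} Since the menu is not rich, some open ball $\mathcal O$ meets $\cC$ and misses the interior of $\Sigma$. By (S1), a nonzero polynomial vanishes on $\Sigma\cap\mathcal O$, and so on $\cC\cap\mathcal O$. Only finitely many hyperplanes lie in its zero set. So only finitely many of the hyperplanes $x^\perp$, $x\in\cX$, meet $\mathcal O$. Let $v$ be the direction of a nonzero point of $\cC\cap\mathcal O$. Then every bundle satisfies either $x'v=0$ or $|x'v|\ge c$.

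With probability tending to one, every bundle of the second kind has $(x'v)(x'\Delta_T)>0$ and $|x'\Delta_T|\ge cs_T/2$. By \eqref{eq:crude}, such bundles are used at $O_p(1)$ dates up to $T$. Hence $v'S_T=O_p(1)$ by \eqref{eq:ville}. On the same event, however,
\[
v'S_T=v'Z_T\Delta_T\ge v'Z_0\Delta_T,
\]
and the right side tends to infinity in probability. \hfill$\blacksquare$

\subsection*{Proof of Corollary~\ref{cor:slow}}
By Theorem~\ref{thm:main}(i) and (ii), the supremum equals $\max_{\cK_T}|\theta|+o(1)$. Let $v$ be a unit vector of the eigenspace with $v'\Delta_0=|P\Delta_0|$, and let $L=(n-1)\log T$. The positive root of $\Lambda(sv)=4\lam s(s-|P\Delta_0|)=L$ gives the lower bound.

The boundary of $\cE_T$ consists of the points $\Delta_0/2+Rz$ with $z'Z_0z=1$, where $R=\frac12\sqrt L+o(1)$. Their norms are
\[
R|z|+\frac{\Delta_0'z}{2|z|}+O(1/R),\qquad\text{where }|z|\le\lam^{-1/2}.
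\]
A maximizer must have $|z|\to\lam^{-1/2}$, so it approaches the eigenspace. This gives the upper bound.

Finally, if $Z_0$ has non-negative entries, it has a non-negative leading eigenvector by Perron--Frobenius. If $\lam<\lambda_0^{\max}$, the eigenspace of $\lam$ is orthogonal to that vector, and so it lies in the cone of Example~\ref{ex:menus}(b). \hfill$\blacksquare$

\subsection*{Proof of Proposition~\ref{prop:fast}}
Every strategy has $\E|S_T|^2=|S_0|^2+T$ and $|S_T|\le(\lambda_0^{\max}+T)|\Delta_T|$. This gives the lower bound.

For the upper bound, put $k=\lceil T^{2/3}\rceil$ and $K=\lfloor T/\log T\rfloor$. For $i=2,\dots,n$ in turn, offer good $i$ alone. Stop at the first count $T_i\in[k,K]$ at which the sum $s_i$ of its shocks satisfies $|s_i|\le\log T$, or at $T_i=K$ if there is none. Offer good $1$ in the remaining $T_1$ periods, and let $s_1$ be the sum of its shocks. Then $\E(s_1/T_1)^2\le1/(T-nK)$.

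For $i\ge2$, embed the partial sums in a Brownian motion. By the arcsine law, it has no zero in $[k,K]$ with probability $\frac2\pi\arcsin\sqrt{k/K}\le\sqrt{k/K}$. Its oscillation exceeds $\log T$ on some interval $[j-1,j]$, $j\le K$, with probability $o(1/T)$. So the stopping condition is never met with probability at most $2\sqrt{k/K}$. By Cauchy--Schwarz,
\[
\E(s_i/T_i)^2\le\frac{(\log T)^2}{k^2}+\frac{\sqrt6}K\Big(\frac kK\Big)^{1/4}=o(1/T).
\]
Equation \eqref{eq:ls} reads $T_i\Delta_{i,T}=s_i+(S_0-Z_0\Delta_T)_i$, and all $T_i\ge k$. Hence
\[
(1-\|Z_0\|/k)\,|\Delta_T|\le\Big(\sum_i(s_i/T_i)^2\Big)^{1/2}+|S_0|/k,
\]
and $\E|\Delta_T|^2\le(1+o(1))/T$. \hfill$\blacksquare$

\subsection*{Proof of Proposition~\ref{prop:mandate}}
Put $H:=(n-1)\log(T/\bar\ell)\to\infty$ and $g:=(\bar\ell-\lam)/\bar\ell^2\ge1/(2\bar\ell)$. Fix $\zeta\in(0,1)$. Constants in this proof may depend on $\zeta$.

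\emph{Upper bound.} Take $\gamma=\zeta\bar\ell$. At date $T$ a complying strategy has $\varrho\ge\max\{\ell_T,\lam\}\ge\bar\ell/2$. On this range $(\varrho-\lam)/\varrho^2\le g$, and so
\[
\frac{\varrho-\lam+\gamma}{\varrho^2}\le(1+8\zeta)g,\qquad
\frac{\varrho-\lam+\gamma}{\varrho^2}\cdot\frac\varrho\gamma\le\frac1\gamma+\frac1\varrho\le Cg .
\]
By \eqref{eq:det}, $Q_T^\gamma\le H+C+\varrho/\gamma+2\xi_\gamma$. Also $|S_0|/\varrho\le C\sqrt g$. Then \eqref{eq:ray} gives
\[
(\E|\Delta_T|^2)^{1/2}\le C\sqrt g+\sqrt{(1+8\zeta)\,g\,(H+C)} .
\]

\emph{Lower bound.} By Lemma~\ref{lem:flex}, fix a flexible $v$ so close to $v_0^C$ that $\rho_0\le(1+\zeta)\lam$. Put $\rho^*:=(1+\zeta)\bar\ell$. Use the decoy strategy with
\[
d^2=\frac H{\rho^*-\rho_0},\qquad k=\lceil\bar\ell+C_0\kappa^2\rceil,\qquad\eta=\frac1{C_0\kappa^2}.
\]
For a suitable $C_1$, cycling through a basis of bundles for $\lceil C_1\bar\ell\rceil$ periods meets the mandate from any state. Let $T':=T-\lceil C_1\bar\ell\rceil$.

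Consider $t\in\{T',T\}$. Since $kd^2\ge cH\to\infty$, Lemma~\ref{lem:decoy}(a) gives $\Prob(\tau<\infty)\to0$ and $q_t\to v$ in probability. We have $(n-1)\log(t/t_0)=H+O(1)$. The inequality in \eqref{eq:mart} holds with an arbitrarily small coefficient on $B_t$. With \eqref{eq:budget}, it gives $B_t/H\to1$ and $\Gamma_t/H\to0$ in probability. Therefore
\[
\rho_t=(1+o_p(1))\rho^*,\qquad
\rho_t\delta_t=\rho_0\delta_0+\frac{B_t+\Gamma_t}d=(1+o_p(1))\sqrt{H(\rho^*-\rho_0)} .
\]
Since $|m_T|=O_p(T^{-1/2})$ is negligible compared with $\delta_T$, equation \eqref{eq:split} yields
\[
|\Delta_T|^2=(1+o_p(1))\frac{H(\rho^*-\rho_0)}{(\rho^*)^2}\ge(1+o_p(1))\frac{gH}{1+\zeta},
\qquad\|W_{T'}\|\le\frac CT+\frac{1+o_p(1)}{\rho^*}.
\]
In particular $\lambda_{T'}^{\min}\ge\bar\ell$ with probability tending to one. If this fails, switch at $T'$ to the basis of bundles. The modified strategy always complies, and it has $\E|\Delta_T|^2\ge(1-o(1))\,gH/(1+\zeta)$. Letting $\zeta\downarrow0$ in both bounds proves the claim. \hfill$\blacksquare$

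\subsection*{Proof of Proposition~\ref{prop:long}}
(i) Fix $\zeta>0$ and let $\gamma_j:=\zeta\lam2^j$ for $j\ge0$. By the Borel--Cantelli lemma, almost surely $\xi_{\gamma_j}\le2\log j$ for all large $j$. At date $t$, choose $j$ with $\gamma_j\le\zeta\varrho<2\gamma_j$. Since $\lam\le\varrho\le Ct$, such a $j$ exists and is $O(\log t)$. By \eqref{eq:det}, $Q_t^{\gamma_j}\le(n-1)\log t+O(\log\log t)$. By \eqref{eq:ray},
\[
\sqrt{\Delta_t'Z_t\Delta_t}=\sqrt\varrho\,|\Delta_t|\le|S_0|/\sqrt{\lam}+\sqrt{(1+\zeta)\,Q_t^{\gamma_j}} .
\]
Letting $\zeta\downarrow0$ along a sequence proves the inequality. Finally,
\[
\dist(\Delta_t,\cC)^2\le C\min_{s\le t}(x_s'\Delta_t)^2\le C\,\Delta_t'Z_t\Delta_t/t\to0 .
\]

(ii) Choose a flexible $v$ and $d>0$ with $|dv-\theta|<r/2$. Use the decoy strategy with $\eta\le r/(2d)$, and with $k$ so large that $\Prob(\tau<\infty)\le1/2$. The following holds almost surely on $\{\tau=\infty\}$. By \eqref{eq:mart} and \eqref{eq:budget}, $d^2\rho_t/\log t\to n-1$ and $\delta_t\to d$. By Lemma~\ref{lem:decoy}(a), $m_t\to0$ and $D_t\to D_\infty$, where $|D_\infty-dv|\le\eta d$. In particular $D_\infty\ne0$ and $q_t\to D_\infty/d$. Then \eqref{eq:split} gives
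\[
\Delta_t\to D_\infty,\qquad(\log t)\,W_t\to\frac{D_\infty D_\infty'}{n-1}.
\]
Since $\lambda_t^{\min}=1/\|W_t\|$, these are the required limits.

If $\tau<\infty$, start again with $(Z_\tau,\Delta_\tau)$ as the initial state, keeping $v$ and $d$ and choosing $\eta$ and $k$ afresh. Each attempt succeeds with conditional probability at least $1/2$, so almost surely one of them does. \hfill$\blacksquare$

\subsection*{Proof of Proposition~\ref{prop:finite}}
\emph{Finitely many lines.} Write $x_t=c_tz_{j(t)}$, where the $z_j$ are finitely many unit vectors. Let $n_{j,t}$ and $s_{j,t}$ be the sums of $c_s^2$ and $c_s\varepsilon_s$ over the dates $s\le t$ with $j(s)=j$. A positive $n_{j,t}$ is bounded away from zero. By \eqref{eq:ville}, the supremum of $|s_{j,t}/n_{j,t}|$ over such $t$ has second moment at most $C$. Also by \eqref{eq:ville}, $s_{j,t}/n_{j,t}\to0$ almost surely on $\{n_{j,t}\to\infty\}$.

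We use Jacobi's formula \citep[see][]{BT}: a full-rank weighted least-squares solution is a convex combination of the solutions of the nonsingular $n\times n$ subsystems. Its norm is therefore at most the largest absolute response, times a constant that depends on the rows and not on the weights. Now $\Delta_t$ is such a solution. Its rows are the $z_j$, with weights $n_{j,t}$ and responses $s_{j,t}/n_{j,t}$, together with an orthonormal basis of eigenvectors $z$ of $Z_0$, with the eigenvalues as weights and responses $z'\Delta_0$. So $\E\sup_t|\Delta_t|^2\le C$, which gives (c).

For (b), split $Z_t=Z_t^\infty+Z_t^f$ and $S_t=S_t^\infty+S_t^f$, where the first terms collect the lines used infinitely often. The second terms are eventually constant. On $\{\lambda_t^{\min}\to\infty\}$ we thus have $(Z_t^\infty)^{-1}\to0$, and
\[
\Delta_t=(Z_t^\infty)^{-1}S_t^\infty+(Z_t^\infty)^{-1}(S_t^f-Z_t^f\Delta_t).
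\]
The first term tends to zero by Jacobi's formula. The second does so because $\Delta_t$ is bounded.

\emph{Infinitely many lines.} By compactness, there are bundles $z_j\to z\in\cX$, none of them parallel to $z$. Write $z=c_jz_j+\vartheta_jw_j$, where $w_j$ is a unit vector orthogonal to $z_j$ and $0<\vartheta_j\to0$. Passing to a subsequence, assume that $n_j:=\lceil\vartheta_j^{-2}\rceil$ is increasing.

Fix $R>0$. Offer $z$ up to the first date $n_j$ at which $\varepsilon_1+\dots+\varepsilon_{n_j}\ge R\sqrt{n_j}$, and offer $z_j$ from then on. The normalized sums are standard normal, so their upper limit is almost surely infinite by Kolmogorov's zero--one law. The switch therefore occurs. For $t>n_j$, the equation $w_j'Z_t\Delta_t=w_j'S_t$ gives
\[
w_j'Z_0\Delta_t+n_j\vartheta_j\big(c_jz_j'\Delta_t+\vartheta_jw_j'\Delta_t\big)\ge R-|S_0| .
\]
By Proposition~\ref{prop:long}(i), $(t-n_j)(z_j'\Delta_t)^2=O(\log t)$, so $z_j'\Delta_t\to0$. Also $n_j\vartheta_j^2\le1+|z|^2$. Hence, almost surely,
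\[
\liminf_{t\to\infty}|\Delta_t|\ge\frac{R-|S_0|}{\|Z_0\|+1+|z|^2}.
\]

Now proceed in stages $h=1,2,\dots$, starting from $T_0=0$. In stage $h$, first offer each member of a fixed basis of bundles once. Then run the strategy above from the current state, with $R$ so large that the last bound exceeds $h$. End the stage at a deterministic date $T_h$ for which $\Prob(|\Delta_{T_h}|<h)\le2^{-h}$. The basis is offered infinitely often, so $\lambda_t^{\min}\to\infty$. By the Borel--Cantelli lemma, $|\Delta_{T_h}|\to\infty$ almost surely. So (b) and (c) both fail. \hfill$\blacksquare$

\end{document}
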